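\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large{\bf Limits in law of polynomials in dependent\\ random variables}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

{\small
\noindent{\bf Abstract}:
We prove that the distributions of vectors of polynomials of degree at most $d$ under measures $e^{-V}dx$ with $I\le\nabla^2V\le\kappa I$, of finite or infinite dimension, form a weakly closed set for all $d$ and $\kappa$. The case $\kappa=1$ is the closure theorem for Gaussian polynomials. For Gibbs measures such as uniformly convex Ginzburg--Landau fields on arbitrary graphs, we show that every limit is a polynomial in limits of single bond variables and in independent Gaussian variables. A third result covers all log-concave measures, for polynomials with bounded coefficients.
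}

\section{Introduction and main results}

Polynomials of a fixed degree in a growing number of random variables appear throughout probability and statistics, and a basic problem is to describe their possible limits in law. For Gaussian quadratic forms it was solved by Sevastyanov \cite{S} and Arcones \cite{Ar}. Bogachev, Kosov, Nourdin and Poly \cite{BKNP} treated vectors of such forms, and left open whether the laws of Gaussian polynomials of a higher degree form a closed set. Herry, Malicet and Poly \cite{HMP} proved that they do. They also showed that a limit of polynomials in i.i.d.\ variables with finite moments is a polynomial in these variables and in additional Gaussian ones. Finer descriptions in the Gaussian case are due to Assaad \cite{As} and Jones \cite{J}.

All these results rest on independence. On the other hand, much of the theory of distributions of polynomials has been extended to log-concave measures (see \cite{AK,B,KZ}). The aim of this paper is to prove closure theorems in that setting, for all degrees.

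Fix $\kappa\ge1$. We say that a probability measure $e^{-V}dx$ on $\R^N$ belongs to $\mathcal M_\kappa$ if
\begin{equation}\label{class}
I\le\nabla^2V\le\kappa I,
\end{equation}
meaning that $V-|x|^2/2$ is convex and $V-\kappa|x|^2/2$ is concave. A measure on $\R^\infty$ belongs to $\mathcal M_\kappa$ if, for every $N$, its projection on the first $N$ coordinates does. A {\it measurable polynomial} of degree at most $d$ is a limit in $L^2$ of polynomials of degree at most $d$ in finitely many coordinates. The integers $d,k\ge1$ are fixed throughout. Our main result is the following.

\begin{theorem}\label{main1}
Let $\mu_n\in\mathcal M_\kappa$ and let $F_n$ be a vector of $k$ measurable polynomials of degree at most $d$ with respect to $\mu_n$. Assume that $F_n$ converges in law. Then the limit is the law of a vector of measurable polynomials of degree at most $d$ with respect to some $\mu\in\mathcal M_\kappa$.
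\end{theorem}

Neither $d$ nor $\kappa$ increases in the limit. The class $\mathcal M_1$ consists of the shifts of standard Gaussian measures. So for $\kappa=1$ we recover the Gaussian theorem of \cite{HMP}, with a proof that uses neither Hermite expansions nor the fourth moment theorem.

For $\kappa>1$ there is a new phenomenon: the additional variables that appear in the limit need not be Gaussian. Take $V(x)=|x|^2/2+W(|x|-\sqrt N)+{\rm const}$, where $W\ne0$ is a small smooth function with compact support. For large $N$, a dilation puts this measure in $\mathcal M_\kappa$. By rotation invariance, all its projections of a fixed dimension are asymptotically Gaussian. However, $(|x|^2-N)/(2\sqrt N)$ has a limit with density proportional to $e^{-y^2-W(y)}$. This law is not Gaussian, and its tails are too light for a Gaussian polynomial of degree two or more \cite[Chapter 6]{Ja}.

Our second result shows that this cannot happen for a large class of models from statistical mechanics. Consider the measures on $\R^{N_n}$ with densities proportional to $e^{-V_n}$, where
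\begin{equation}\label{gibbs}
V_n(x)=\sum_{e\in E_n}U_e(\ell_e(x)),\qquad 1\le U_e''\le\kappa .
\end{equation}
Here $E_n$ is a finite set of ``bonds'', the functions $U_e$ are smooth, and the $\ell_e$ are nonzero linear forms that span the dual space. All these data may depend on $n$. The basic example is the Ginzburg--Landau field $\sum_{i\sim j}U_{ij}(x_i-x_j)$ on any finite connected graph, pinned at one vertex. Let $X_e$ denote the variable $\ell_e$, centered and normalized to have variance one.

\begin{theorem}\label{main2}
Let $\mu_n$ be given by {\rm(\ref{gibbs})} and let $F_n$ be a vector of $k$ polynomials of degree at most $d$ that converges in law. Then the limit is the law of a vector of measurable polynomials of degree at most $d$ in variables $\xi_1,\xi_2,\ldots$ and $g_1,g_2,\ldots$ such that

{\rm(a)} for some bonds $e_l(n)\in E_n$, the sequence $(\xi_l)$ is the limit in law of $(X_{e_l(n)})_{l\ge1}$ along a subsequence of indices $n${\rm;}

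{\rm(b)} the $g_l$ are independent $N(0,1)$ variables, independent of $(\xi_l)$.
\end{theorem}

Every law of this form is in turn such a limit, because independent Gaussian coordinates can be added to (\ref{gibbs}). Thus the description found in \cite{HMP} for independent entries remains true for these fields. No stationarity, mixing or geometric assumption is needed.

Finally, we drop both bounds in (\ref{class}) and normalize the polynomials instead. A measure is called isotropic if it has mean zero and identity covariance. We write $|T|$ for the Hilbert--Schmidt norm of a tensor $T$.

\begin{theorem}\label{main3}
Let $\mu_n$ be isotropic log-concave measures on $\R^{N_n}$ and let $F_n$ be a vector of $k$ polynomials of degree at most $d$ such that
\begin{equation}\label{coef}
\sup_n|\E\nabla^jF_n|<\infty,\qquad j=0,\ldots,d.
\end{equation}
If $F_n$ converges in law, then the limit is the law of a vector of measurable polynomials of degree at most $d$ with respect to an isotropic log-concave measure on $\R^N$, $N\le\infty$.
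\end{theorem}

For $F_n=\ip{A_nx}{x}-\tr A_n$, condition (\ref{coef}) says that the matrices $A_n$ are bounded in the Hilbert--Schmidt norm. It is automatic in the first two theorems and in Corollary \ref{auto}, but not for all log-concave measures.

The proofs have a common first step: a polynomial is approximated by a fixed polynomial in finitely many functions $Y_i$ whose Hessians have small operator norm. The algebraic part of this step is taken from the Gaussian regularity lemmas of \cite{DS,As,J}. The main task is to identify the limit law of the $Y_i$. We show that it satisfies (\ref{class}) exactly, once the $Y_i$ are orthonormalized with respect to a form built from the resolvent of the Langevin generator.

Section 2 contains the approximation. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 3, 4 and 5, respectively.

\section{Polynomials on spaces with the Poincar\'e inequality}

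In this section $\mu_n$ are probability measures with densities on $\R^{N_n}$ that satisfy
\begin{equation}\label{PI}
\Var f\le\E|\nabla f|^2 .
\end{equation}
We write $\|g\|_p$ for the $L^p$ norm of $|g|$. For a tensor $T$ of order $j$, we let $\|T\|$ be the supremum of $|T(u_1,\ldots,u_j)|$ over unit vectors. For matrices this is the operator norm.

For a mapping $g$ with values in any Euclidean space, (\ref{PI}) implies
\begin{equation}\label{PIp}
\|g-\E g\|_p\le C_p\|\nabla g\|_p,\qquad p\ge2 .
\end{equation}
For $p=2$ one sums over the components. For $p>2$ one applies (\ref{PI}) to $h^{p/2}$, where $h=|g-\E g|$, truncated if necessary. This gives $\|h\|_p^2\le\|h\|_{p/2}^2+\frac{p^2}4\|\nabla g\|_p^2$, which can be iterated.

To avoid repeated extractions of subsequences, we fix a free ultrafilter on $\mathbb N$. We write $\Lim$ for limits along it and $o(1)$ for numerical sequences with limit zero. Every bounded numerical sequence and every tight sequence of laws has a limit. Recall that the bounded sequences of elements of given Hilbert spaces, with the inner product $\Lim\ip{u_n}{v_n}$ and taken modulo null sequences, form a Hilbert space called their ultraproduct.

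From now on we omit the index $n$: functions, vector fields and tensors on $\R^{N_n}$ stand for sequences of such objects. A sequence of random variables is called {\it bounded} if it is bounded in every $L^p$ with $p<\infty$. It is called {\it negligible} if, in addition, its $L^1$ norm is $o(1)$. In that case all its $L^p$ norms are $o(1)$, and its product with a bounded sequence is negligible.

Let $\mathcal P_d$ be the space of sequences $f$ of polynomials of degree at most $d$ that satisfy (\ref{coef}). Repeated use of (\ref{PIp}) gives
\begin{equation}\label{sob}
\sum_{j=0}^d\|\nabla^jf\|_p\le C_{p,d}\sum_{j=0}^d|\E\nabla^jf| .
\end{equation}
Hence $f\in\mathcal P_d$ if and only if all the $|\nabla^jf|$ are bounded. In particular, $\mathcal P_r\mathcal P_s\subset\mathcal P_{r+s}$.

\begin{lemma}\label{tight}
Let $f$ be a tight sequence of polynomials of degree at most $d$ such that $\|\nabla^jf\|_2\le C\|f\|_2$ for all $j$ and $n$. Then $f\in\mathcal P_d$.
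\end{lemma}
\begin{proof}
By (\ref{sob}) we have $\|f\|_4\le C'\|f\|_2$. The Paley--Zygmund inequality then gives $\mu(|f|\ge\|f\|_2/2)\ge c>0$, so tightness bounds $\|f\|_2$.
\end{proof}

We call $Y\in\bigcup_d\mathcal P_d$ {\it flat} if $\E Y=0$ and $\|\nabla^jY\|$ is negligible for every $j\ge2$. Flat sequences form a linear space, which contains the centered affine functions with bounded gradients.

For a symmetric tensor $T$ of order $d\ge1$, the Appell polynomial $A(T)$ is the unique polynomial with $\nabla^dA(T)=T$ and $\E\nabla^jA(T)=0$ for $j<d$. We let $T^{[r]}$ be the matrix whose rows are indexed by the first $r$ indices of $T$ and whose columns are indexed by the others. The next proof uses a fourth moment form of the matrix Poincar\'e inequality; compare \cite{HT}.

\begin{lemma}\label{appell}
If $|T|$ is bounded and $\|T^{[r]}\|=o(1)$ for $0<r<d$, then $A(T)$ is flat.
\end{lemma}
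\begin{proof}
We may assume that $d\ge2$. For a rectangular matrix $M$ with polynomial entries, put $[M]=(\E|M^*M|^2)^{1/4}=[M^*]$. Suppose that $\E M=0$. Let $K$ be the block column and $J$ the block row formed by the matrices $\partial_lM$. Applying (\ref{PI}) to the components of $Mu$ for fixed vectors $u$, we get $0\le\E M^*M\le\E K^*K$. Therefore $|\E M^*M|^2\le[K]^4$. Applying (\ref{PI}) to the entries of $M^*M$, we get
$$
\E|M^*M-\E M^*M|^2\le4\,\E\sum_l|M^*\partial_lM|^2=4\,\E\tr(MM^*JJ^*)\le4[M]^2[J]^2 .
$$
Thus $[M]^4\le[K]^4+4[M]^2[J]^2$, and so $[M]\le3\max([K],[J])$.

Now let $Y=A(T)$ and $s_j=\max_{0<r<j}[(\nabla^jY)^{[r]}]$. If $M=(\nabla^jY)^{[r]}$, then $K$ and $J$ are $(\nabla^{j+1}Y)^{[r+1]}$ and $(\nabla^{j+1}Y)^{[r]}$. Hence $s_j\le3s_{j+1}$ for $2\le j<d$. It remains to observe that $s_d^4\le|T|^2\max_r\|T^{[r]}\|^2=o(1)$ and $\E\|\nabla^jY\|^4\le s_j^4$.
\end{proof}

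\begin{proposition}\label{reg}
Let $f\in\mathcal P_d$, $p<\infty$ and $\eps>0$. There exist flat $Y_1,\ldots,Y_m$ and a polynomial $P$ of degree at most $d$, not depending on $n$, such that
$$
\Lim\|f-P(Y_1,\ldots,Y_m)\|_p<\eps .
$$
\end{proposition}
\begin{proof}
Let $\mathcal P_d'$ be the set of all $f\in\mathcal P_d$ having this property for every $p$ and $\eps$. It is a linear space, and $\mathcal P_r'\mathcal P_s'\subset\mathcal P_{r+s}'$ by H\"older's inequality. Clearly $\mathcal P_0'=\mathcal P_0$. Assume that $\mathcal P_j'=\mathcal P_j$ for all $j<d$, and let $f\in\mathcal P_d$.

For symmetric tensors $S$ and $S'$ of orders $r$ and $d-r$, where $0<r<d$, put
$$
S\cdot S'=\nabla^d\bigl(A(S)A(S')\bigr)=\tbinom dr\,{\rm Sym}(S\otimes S').
$$
In the ultraproduct of the spaces of symmetric tensors of order $d$, let $\mathcal D$ be the closed span of such products of bounded sequences. Write $\nabla^df=T+T'$ with $T\perp\mathcal D$ and $T'\in\mathcal D$. Since $T$ is symmetric, $\|T^{[r]}\|=\ip{T}{S\otimes S'}$ for suitable symmetric tensors of norm one. Therefore $\|T^{[r]}\|=o(1)$, and $A(T)$ is flat by Lemma \ref{appell}.

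Next, $T'=\sum_lS_l\cdot S_l'+T''$, where the sum is finite and $\Lim|T''|$ is as small as we like. Then
$$
f=A(T)+\sum_lA(S_l)A(S_l')+h+A(T'')
$$
with $h\in\mathcal P_{d-1}$. All terms on the right except the last belong to $\mathcal P_d'$. The last one satisfies $\|A(T'')\|_p\le C_{p,d}|T''|$ by (\ref{sob}).
\end{proof}

Let $\mathcal Y$ be the linear span of countably many flat sequences. The limits of their joint laws are consistent, so they define a linear mapping $Y\mapsto\overline Y$ from $\mathcal Y$ to centered random variables on one probability space. All mixed moments converge, by uniform integrability.

\begin{corollary}\label{rep}
Let the components of $F$ belong to $\mathcal P_d$. There is a space $\mathcal Y$ as above such that $F$ converges in law along the ultrafilter, jointly with the elements of $\mathcal Y$, to a vector $\overline F$ whose components are limits in $L^2$ of polynomials of degree at most $d$ in the variables $\overline Y$. The same holds for any larger space $\mathcal Y$ of this kind.
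\end{corollary}
\begin{proof}
Choose approximations $P_l(Y^{(l)})$ with $\Lim\|F-P_l(Y^{(l)})\|_2<1/l$, and let $\mathcal Y$ contain all the flat sequences involved. By convergence of moments, the vectors $P_l(\overline Y{}^{(l)})$ form a Cauchy sequence in $L^2$. Its limit $\overline F$ has the required property, as one sees by testing against bounded Lipschitz functions.
\end{proof}

\section{Convergence in law under two-sided bounds on the potential}

We begin with some classical facts. Let $W$ be smooth with $e^{-W}$ integrable, and let $\E_W$ and $\Var_W$ refer to the probability measure proportional to $e^{-W}$. For a vector field $w$, set
$$
\delta_Ww=\ip{\nabla W}{w}-{\rm div}\,w,\qquad Q_W(w)=\E_W\bigl[|\nabla w|^2+\ip{\nabla^2W\,w}{w}\bigr].
$$
If $w\in C_c^\infty$, integration by parts gives $\E_W\ip{\nabla f}{w}=\E_W[f\,\delta_Ww]$ and Bochner's identity
\begin{equation}\label{boch}
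\E_W(\delta_Ww)^2=\E_W\bigl[\tr\bigl((\nabla w)^2\bigr)+\ip{\nabla^2W\,w}{w}\bigr]\le Q_W(w),
\end{equation}
with equality when $w$ is a gradient. Hence every smooth square integrable $f$ satisfies
\begin{equation}\label{var}
(\E_W\ip{\nabla f}{w})^2\le\Var_Wf\cdot Q_W(w),\qquad w\in C_c^\infty .
\end{equation}
If $W$ is convex, then $\Var_Wf$ is the {\it smallest} possible constant in (\ref{var}). Indeed, the functions $\delta_W\nabla u$, $u\in C_c^\infty$, are dense among the centered functions in $L^2$ (see \cite{CFM}).

\begin{lemma}\label{markov}
Let $\mu=e^{-V}dx$ with $V$ smooth and $0\le\nabla^2V\le bI$. Every polynomial mapping $g$ of degree at most $j$ satisfies $\|\nabla g\|_2^2\le jb\|g\|_2^2$.
\end{lemma}
\begin{proof}
Identity (\ref{boch}) extends to polynomial fields by truncation. We apply it to the gradients of the components $g_i$ and use induction on $j$:
$$
\|\nabla g\|_2^2=\sum_i\E[g_i\,\delta_V\nabla g_i]\le\|g\|_2\bigl(\|\nabla^2g\|_2^2+b\|\nabla g\|_2^2\bigr)^{1/2}\le\sqrt{jb}\,\|g\|_2\|\nabla g\|_2 .
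$$
\end{proof}

Until the end of Section 4 we consider a sequence of finite-dimensional measures $\mu=e^{-V}dx$ in $\mathcal M_\kappa$ with smooth $V$. They satisfy (\ref{PI}). The semigroup $P_t$ generated by $L=\Delta-\ip{\nabla V}{\nabla}$ satisfies the Bakry--\'Emery estimate $|\nabla P_tg|\le P_t|\nabla g|$; see \cite{BGL} for both facts. We let
$$
R=(I-L)^{-1}=\int_0^\infty e^{-t}P_t\,dt
$$
act on vector fields componentwise. In terms of the inner product
$(v,w)_S=\E[\ip vw+\ip{\nabla v}{\nabla w}]$ of the Sobolev space $W^{1,2}(\mu)$, we have
\begin{equation}\label{res}
(Rv,w)_S=\E\ip vw .
\end{equation}
A sequence $v$ of Sobolev vector fields will be called {\it parallel} if $|v|$ and $|\nabla v|$ are bounded and $\|\nabla v\|$ is negligible. The gradient of a flat sequence is parallel.

\begin{lemma}\label{par}
If $v$ and $w$ are parallel, then $Rv$ is parallel and $\ip vw-\E\ip vw$ is negligible.
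\end{lemma}
\begin{proof}
Apply the Bakry--\'Emery estimate to $\ip vu$ for constant unit vectors $u$. Taking the supremum over $u$ gives $\|\nabla P_tv\|\le P_t\|\nabla v\|$. Summing squares over a basis gives $|\nabla P_tv|^2\le P_t|\nabla v|^2$. The first claim follows, since $P_t$ is a contraction in every $L^p$. The second follows from (\ref{PI}) and the bound $|\nabla\ip vw|\le\|\nabla v\|\,|w|+\|\nabla w\|\,|v|$.
\end{proof}

On flat sequences we introduce the nonnegative symmetric form
$$
q(Y,Y')=\Lim\E\ip{R\nabla Y}{\nabla Y'}=\Lim\,(R\nabla Y,R\nabla Y')_S .
$$
For the standard Gaussian measure it is the limiting covariance. The following proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $Y_1,\ldots,Y_m$ be flat and orthonormal for $q$. Then the limit law $\nu$ of $Y=(Y_1,\ldots,Y_m)$ belongs to $\mathcal M_\kappa$.
\end{proposition}
\begin{proof}
For $\lambda>0$ and $z\in\R^m$, let $\nu_{\lambda,z}$ be the probability measure proportional to $e^{-\lambda|y-z|^2/2}\nu(dy)$. We shall prove that
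\begin{equation}\label{tilt}
(\kappa+\lambda)^{-1}I\le\Cov(\nu_{\lambda,z})\le(1+\lambda)^{-1}I .
\end{equation}
Fix $\lambda$, $z$ and a unit vector $\theta\in\R^m$. Let $\sigma^2$ be the variance of $\ip\theta y$ under $\nu_{\lambda,z}$, and put
$$
f=\ip\theta Y,\qquad v=R\nabla f,\qquad\Phi=\frac\lambda2|Y-z|^2 .
$$
Then $\sigma^2=\Lim\Var_{V+\Phi}f$, and
\begin{equation}\label{hess}
\nabla^2\Phi=\lambda\sum_i\nabla Y_i\otimes\nabla Y_i+\Xi,\qquad\Xi=\lambda\sum_i(Y_i-z_i)\nabla^2Y_i,
\end{equation}
where $\|\Xi\|$ is negligible. By Lemma \ref{par}, the field $v$ is parallel, and the sequences $\ip{\nabla Y_i}{v}-\theta_i$ and $\ip{\nabla f}{v}-1$ are negligible.

{\it Step 1: an identity that survives a change of measure.}
Let $\Psi$ be a sequence of smooth functions such that $0\le\Psi\le\Phi+1$ and $|\nabla\Psi|$ is bounded. Write $\E'=\E_{V+\Psi}$ and $\mathcal N(w)^2=\E'[|w|^2+|\nabla w|^2]$. By Jensen's inequality, the density of the new measure with respect to $\mu$ is at most $\exp(1+\sup_n\E\Phi)$. Applying (\ref{res}) to the pair $\nabla f$, $e^{-\Psi}w$, we obtain
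$$
\E'\ip{\nabla f}{w}=\E'\bigl[\ip vw+\ip{\nabla v}{\nabla w}\bigr]-\E'\ip{(\nabla v)\nabla\Psi}{w}.
$$
Since $\|\nabla v\|\,|\nabla\Psi|$ is negligible, the last term is $o(1)\mathcal N(w)$, uniformly in $w$. We first take $w=v$ and then use the Cauchy--Schwarz inequality for general $w\in C_c^\infty$. This gives
\begin{equation}\label{dual}
\mathcal N(v)=1+o(1),\qquad|\E'\ip{\nabla f}{w}|\le(1+o(1))\,\mathcal N(w).
\end{equation}

{\it Step 2: the lower bound in {\rm(\ref{tilt})}.}
Take $\Psi=\Phi$. By (\ref{class}), (\ref{hess}) and (\ref{dual}),
$$
Q_{V+\Phi}(v)\le\kappa\,\mathcal N(v)^2+\lambda\sum_i\E'\ip{\nabla Y_i}{v}^2+o(1)=\kappa+\lambda+o(1).
$$
Inequality (\ref{var}) extends to $w=v$ by approximation in $W^{1,4}(\mu)$. Its left side is then $1+o(1)$, so $1\le\sigma^2(\kappa+\lambda)$.

{\it Step 3: a convex modification of the potential.}
For the upper bound we need to control the Hessian everywhere, whereas $\Xi$ is small only in probability. Fix $\eps\in(0,1/4)$. Choose $M$ such that $\mu(\max(\Phi,|\nabla\Phi|)\ge M)\le\eps$ for all $n$, and then $r>0$ such that $\eps r^2/2\ge M(1+r)$. Consider the open set
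$$
G=\Bigl\{x\colon\ \Phi(x)<M,\ \ |\nabla\Phi(x)|<M,\ \ \max_{|h|\le r}\|\Xi(x+h)\|<\eps\Bigr\}.
$$
By Taylor's formula for the polynomials $Y_i$, the maximum of $|Y_i(x+h)|$ over $|h|\le r$ is bounded, and that of $\|\nabla^2Y_i(x+h)\|$ is negligible. Hence $\mu(G^c)\le\eps+o(1)$.

For $x_0\in G$, let
$$
\pi_{x_0}(x)=\Phi(x_0)+\ip{\nabla\Phi(x_0)}{x-x_0}-\frac\eps2|x-x_0|^2 .
$$
If $|x-x_0|\le r$, then $\pi_{x_0}(x)\le\Phi(x)$, because $\nabla^2\Phi\ge-\eps I$ on this ball. If $|x-x_0|\ge r$, then $\pi_{x_0}(x)\le0\le\Phi(x)$. Therefore $\Psi_0=\max(0,\sup_{x_0\in G}\pi_{x_0})$ satisfies $0\le\Psi_0\le\Phi$ and coincides with $\Phi$ on $G$. It is Lipschitz with constant $M+\eps r$, and $\Psi_0+\eps|x|^2/2$ is convex.

Choose a compact set $G'\subset G$ with $\mu(G\setminus G')\le\eps$. Let $\Psi$ be a mollification of $\Psi_0$ at a sufficiently small scale, depending on $n$. Then $\Psi$ is admissible in Step 1, and $\nabla^2\Psi\ge-\eps I$ everywhere. On $G'$ we have $|\Psi-\Phi|\le\eps$ and $\|\nabla^2\Psi-\nabla^2\Phi\|\le\eps$. Since $\sum_i\nabla Y_i\otimes\nabla Y_i\ge\nabla f\otimes\nabla f$, it follows that
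\begin{equation}\label{conv}
\nabla^2(V+\Psi)\ge(1-2\eps)I+\lambda\,{\bf 1}_{G'}\,\nabla f\otimes\nabla f .
\end{equation}

{\it Step 4: the upper bound in {\rm(\ref{tilt})}.}
We use the function $\Psi$ just constructed. Below, $C$ does not depend on $n$ or $\eps$. By H\"older's inequality,
$$
\beta:=\bigl(\E'[(1-{\bf 1}_{G'})|\nabla f|^2]\bigr)^{1/2}\le C\eps^{1/4}+o(1).
$$
For $w\in C_c^\infty$, put $a=|\E'\ip{\nabla f}{w}|$ and $b=(\E'[{\bf 1}_{G'}\ip{\nabla f}{w}^2])^{1/2}$. Then $a\le b+\beta\mathcal N(w)$. Together with (\ref{dual}), this gives
$$
(1+\lambda)a\le(1+\lambda\beta+o(1))\,\mathcal N(w)+\lambda b .
$$
On the other hand, (\ref{conv}) yields $Q_{V+\Psi}(w)\ge(1-2\eps)\mathcal N(w)^2+\lambda b^2$. By the Cauchy--Schwarz inequality,
$$
(1+\lambda)^2a^2\le\Bigl(\frac{(1+\lambda\beta+o(1))^2}{1-2\eps}+\lambda\Bigr)Q_{V+\Psi}(w).
$$
Since $V+\Psi$ is convex, the variance is the smallest constant in (\ref{var}). Hence
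$$
\Lim\Var_{V+\Psi}f\le(1+\lambda)^{-1}+C\eps^{1/4}.
$$
Moreover, $\E|e^{-\Psi}-e^{-\Phi}|^2\le3\eps+o(1)$, so the left side differs from $\sigma^2$ by at most $C\eps^{1/2}$. Letting $\eps\to0$ completes the proof of (\ref{tilt}).

{\it Step 5: conclusion.}
Let $e^{-U_\lambda}$ be the density of $\nu*N(0,\lambda^{-1}I)$. Direct differentiation gives $\nabla^2U_\lambda(z)=\lambda I-\lambda^2\Cov(\nu_{\lambda,z})$. Thus (\ref{tilt}) means that
$$
\frac{\lambda}{1+\lambda}\,I\le\nabla^2U_\lambda\le\frac{\kappa\lambda}{\kappa+\lambda}\,I .
$$
Let $\lambda\ge1$ and let $z_\lambda$ be the minimum point of $U_\lambda$. Then $U_\lambda(z)-U_\lambda(z_\lambda)$ lies between $|z-z_\lambda|^2/4$ and $\kappa|z-z_\lambda|^2/2$. Since $e^{-U_\lambda}$ are tight probability densities, $U_\lambda(z_\lambda)$ and $z_\lambda$ stay bounded. Hence, along some sequence $\lambda\to\infty$, the functions $U_\lambda$ converge locally uniformly to a function $U$ that satisfies (\ref{class}). By dominated convergence, $\nu=e^{-U}dy$.
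\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Replace $F_n$ by a polynomial vector in finitely many coordinates within distance $1/n$ in $L^2$, and replace $\mu_n$ by the corresponding projection. Mollifying the potential preserves (\ref{class}) and changes the measure by as little as we like in total variation. So we may assume that the $\mu_n$ are finite-dimensional with smooth potentials. By Lemmas \ref{markov} and \ref{tight}, the components of $F$ belong to $\mathcal P_d$. Let $\mathcal Y$ and $\overline F$ be given by Corollary \ref{rep}.

If $Y\in\mathcal Y$ and $q(Y,Y)=0$, then $\overline Y=0$, because
$$
\Var Y\le\E|\nabla Y|^2=(R\nabla Y,\nabla Y)_S\le\|R\nabla Y\|_S\,\|\nabla Y\|_S=o(1).
$$
The Gram--Schmidt process therefore gives a finite or infinite $q$-orthonormal sequence $Y_1,Y_2,\ldots$ such that every $\overline Y$ is a finite linear combination of the $\overline Y_i$. (If this sequence is empty, $\overline F$ is constant and there is nothing to prove.) By Proposition \ref{key}, the law $\mu$ of $(\overline Y_1,\overline Y_2,\ldots)$ belongs to $\mathcal M_\kappa$. The components of $\overline F$ are measurable polynomials of degree at most $d$ in these variables.
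\end{proof}

\section{Convergence in law for Gibbs measures}

Let $\mu$ be given by (\ref{gibbs}). We make a linear change of variables such that $\sum_e\ell_e(x)^2=|x|^2$. Write $\ell_e=\sqrt{c_e}\,\ip{a_e}{\cdot}$ with $|a_e|=1$, and rename $U_e(\sqrt{c_e}\,s)/c_e$ as $U_e(s)$. Then $1\le U_e''\le\kappa$ still holds, and
$$
\sum_ec_e\,a_e\otimes a_e=I,\qquad H:=\nabla^2V=\sum_ec_eU_e''(\ip{a_e}{x})\,a_e\otimes a_e .
$$
In particular $\mu\in\mathcal M_\kappa$, so Section 3 applies. By (\ref{PI}) and Lemma \ref{markov}, the variance of $\ip{a_e}{x}$ lies in $[1/\kappa,1]$. Hence $X_e$ is flat for every choice of bonds $e=e(n)$.

The operator $\Lambda=I+R(H-I)$ on Sobolev vector fields satisfies
$$
(\Lambda v,w)_S=\E\bigl[\ip{\nabla v}{\nabla w}+\ip{Hv}{w}\bigr].
$$
It is thus self-adjoint, with $I\le\Lambda\le\kappa I$, and $\Lambda^{-1}R=(H-L)^{-1}$. We shall use the Helffer--Sj\"ostrand formula \cite{HS}: for $Z,g\in W^{1,2}(\mu)$,
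\begin{equation}\label{HSf}
\Cov(Z,g)=\E\ip{\Lambda^{-1}R\nabla Z}{\nabla g}.
\end{equation}
Naddaf and Spencer \cite{NS} combined this formula with homogenization to obtain Gaussian limits of linear statistics on the lattice. Here we use concentration instead, in the spirit of Chatterjee's second order Poincar\'e inequalities \cite{C}.

Consider the ultraproduct of the spaces of Sobolev vector fields, on which $\Lambda$ acts. Let $\mathcal V$ be the subspace of classes of parallel fields. Let $\mathcal A$ be the closed span of the constant fields $a_{e(n)}$, for all choices of bonds. The classes of constant fields form a complete subspace, so every element of $\mathcal A$ is represented by constant fields. Thus $\mathcal A\subset\mathcal V$. Putting $\mathcal V_0=\mathcal V\cap\mathcal A^\perp$, we obtain for the closures
$$
\overline{\mathcal V}=\mathcal A\oplus\overline{\mathcal V}_0 .
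$$
For a field $v$, write $v_e=\ip v{a_e}$. Then $\sum_ec_ev_e^2=|v|^2$ and $\sum_ec_e|\nabla v_e|^2=|\nabla v|^2$. Since $(v,a_e)_S=\E v_e$, the relation $v\perp\mathcal A$ means that $\max_e|\E v_e|=o(1)$.

\begin{lemma}\label{inv}
The operator $\Lambda$ maps $\overline{\mathcal V}_0$ into $\overline{\mathcal V}$.
\end{lemma}
\begin{proof}
Fix $\tau>0$. Let $U_{e,\tau}$ be the convolution of $U_e$ with a fixed smooth probability density supported in $[-\tau,\tau]$. Then $|U_{e,\tau}'''|\le K$, with $K$ independent of $e$ and $n$, and $\psi_e=U_e'-U_{e,\tau}'$ satisfies $|\psi_e|\le\kappa\tau$. Define $H_\tau$ by replacing $U_e''$ with $U_{e,\tau}''$ in $H$, and set $\Lambda_\tau=I+R(H_\tau-I)$. The measure and the operator $R$ are not changed.

We first show that $\Lambda_\tau\mathcal V_0\subset\mathcal V$. Let $v$ be parallel with $\max_e|\E v_e|=o(1)$. By (\ref{PIp}) with $p=4$ and the bound $|\nabla v_e|\le\|\nabla v\|$,
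$$
\E\sum_ec_ev_e^4\le C\max_e(\E v_e)^2\;\E|v|^2+C\,\E\bigl[\|\nabla v\|^2|\nabla v|^2\bigr]=o(1).
$$
We have $\nabla(H_\tau v)=H_\tau\nabla v+B$, where $B=\sum_ec_eU_{e,\tau}'''\,v_e\,a_e\otimes a_e$. For a unit vector $u$, the numbers $c_e\ip{a_e}{u}^2$ sum to one. So Jensen's inequality gives
$$
|\ip{Bu}{u}|^p\le K^p\sum_ec_e|v_e|^p\ip{a_e}{u}^2,\qquad p=2,4 .
$$
Summing over an eigenbasis of $B$, we obtain $|B|\le K|v|$ and $\|B\|^4\le K^4\sum_ec_ev_e^4$. Hence $H_\tau v$ is parallel, and so is $\Lambda_\tau v$ by Lemma \ref{par}.

It remains to show that $\Lambda_\tau\to\Lambda$ in norm as $\tau\to0$, uniformly in $n$. Let $v,w\in C_c^\infty$. Integration by parts in the direction $a_e$ gives
$$
\E\bigl[\psi_e'(\ip{a_e}{x})\,v_ew_e\bigr]=\E\bigl[\psi_e(\ip{a_e}{x})\bigl(w_e\,\delta_V(v_ea_e)-v_e\ip{\nabla w_e}{a_e}\bigr)\bigr].
$$
By (\ref{boch}) we have $\|\delta_V(v_ea_e)\|_2\le\sqrt\kappa\,\|v_e\|_S$. So the right side is at most $2\kappa^{3/2}\tau\|v_e\|_S\|w_e\|_S$ in absolute value. Multiplying by $c_e$ and summing, we get
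$$
|((\Lambda-\Lambda_\tau)v,w)_S|\le2\kappa^{3/2}\tau\,\|v\|_S\|w\|_S ,
$$
as required.
\end{proof}

We call a flat sequence $Z$ {\it diffuse} if $\Lambda^{-1}R\nabla Z\in\overline{\mathcal V}_0$. Diffuse sequences form a linear space.

\begin{proposition}\label{split}
{\rm(a)} Every flat $Y$ can be written as $Y=\ip a{x-\E x}+Z$, where $a\in\mathcal A$ and $Z$ is diffuse.

{\rm(b)} In the limit, diffuse sequences are jointly Gaussian and independent of any countable family of bond variables $X_{e_l(n)}$.
\end{proposition}
\begin{proof}
(a) Since $\Lambda\ge I$, the Lax--Milgram lemma gives $w\in\overline{\mathcal V}_0$ such that $R\nabla Y-\Lambda w$ is orthogonal to $\overline{\mathcal V}_0$. By Lemmas \ref{par} and \ref{inv}, this difference lies in $\overline{\mathcal V}$. It is therefore an element $a$ of $\mathcal A$. As $Ra=a$, the flat sequence $Z=Y-\ip a{x-\E x}$ satisfies $R\nabla Z=\Lambda w$.

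(b) Let $Z$ be diffuse, and put $w=\Lambda^{-1}R\nabla Z$ and $\sigma^2=\Lim\Var Z$. The field $w$ can be approximated by parallel ones. So Lemma \ref{par} shows that, for every flat $Y$, the $L^1$ distance from $\ip w{\nabla Y}$ to its mean is $o(1)$. This mean is $\sigma^2+o(1)$ for $Y=Z$, by (\ref{HSf}). It is $o(1)$ for $Y=X_{e_l}$, because $w\perp\mathcal A$.

Let $g=\exp(itZ+i\sum_{l\le m}s_lX_{e_l})$ and $\varphi(t,s)=\Lim\E g$. Formula (\ref{HSf}) now gives
$$
\partial_t\varphi(t,s)=i\Lim\E[Zg]=i\Lim\E\ip w{\nabla g}=-t\sigma^2\varphi(t,s).
$$
Thus $\varphi(t,s)=e^{-\sigma^2t^2/2}\varphi(0,s)$. This applies to every linear combination of diffuse sequences, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{markov} and \ref{tight}, the components of $F$ belong to $\mathcal P_d$. Let $Y_1,Y_2,\ldots$ span a space $\mathcal Y$ given by Corollary \ref{rep}. Write $Y_i=\ip{a^{(i)}}{x-\E x}+Z_i$ as in Proposition \ref{split}(a). There are countably many choices of bonds $e_l(n)$ such that all the $a^{(i)}$ lie in the closed span of the $a_{e_l}$. Add all the $Z_i$ and $X_{e_l}$ to $\mathcal Y$, and put $\xi_l=\overline X_{e_l}$. Weak convergence on $\R^\infty$ is metrizable, so the law of $(\xi_l)$ is also a limit along a subsequence.

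By (\ref{PIp}), each $\overline Y_i-\overline Z_i$ is a limit, in every $L^p$, of linear combinations of the $\xi_l$. By Proposition \ref{split}(b), orthonormalizing the $\overline Z_i$ produces independent standard Gaussian variables $g_l$, independent of $(\xi_l)$. We add further ones if there are only finitely many. By H\"older's inequality, every polynomial of degree at most $d$ in the variables $\overline Y$ is a measurable polynomial of degree at most $d$ in $(\xi,g)$. The same then holds for the components of $\overline F$.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{main2}, assume that $F_n$ is asymptotically independent of $(X_{e_1(n)},\ldots,X_{e_m(n)})$ for every $m$ and every choice of bonds. Then the limit is the law of a vector of Gaussian measurable polynomials of degree at most $d$.
\end{corollary}
\begin{proof}
The convergence in Corollary \ref{rep} is joint, so $\overline F=P(\xi,g)$ is independent of $\xi$. By Fubini's theorem, for almost every value $\xi^0$ of $\xi$, the vector $P(\xi^0,g)$ consists of measurable polynomials of degree at most $d$ in $g$ and has the law of $\overline F$.
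\end{proof}

\section{Convergence in law for general log-concave measures}

We need three known results. The first is the recently proved Kannan--Lov\'asz--Simonovits conjecture; see \cite[Theorem 1.1]{BKL} and \cite{BK}.

\begin{theorem}\label{KLS}
There is a universal constant $C$ such that every isotropic log-concave measure on $\R^N$ satisfies $\Var f\le C\,\E|\nabla f|^2$.
\end{theorem}

The other two concern optimal transport. Let $\mu$ be a log-concave measure with a density that satisfies (\ref{PI}). Let $\rho_0\le\mu/p_0$ and $\rho_1\le\mu/p_1$ be probability measures, let $(x_0,x_1)$ be their optimal coupling for the quadratic cost, and put $x_t=(1-t)x_0+tx_1$. McCann's Jacobian inequality \cite{M} states that the density $\rho_t$ of $x_t$ satisfies $\rho_t(x_t)\le\rho_0(x_0)^{1-t}\rho_1(x_1)^t$ almost surely. By log-concavity this gives
\begin{equation}\label{mc}
{\rm law}(x_t)\le p_0^{t-1}p_1^{-t}\,\mu .
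\end{equation}
Peyre's inequality \cite{P} states that $W_2(\mu,\rho)\le2\sup\{\int f\,d(\rho-\mu)\colon \int|\nabla f|^2d\mu\le1\}$. Together with (\ref{PI}), it gives
\begin{equation}\label{pey}
(\E|x_1-x_0|^2)^{1/2}\le2p_0^{-1/2}+2p_1^{-1/2}.
\end{equation}
The following argument is in the spirit of the stability of curvature bounds under concentration limits, proved by Funano and Shioya \cite{FS}.

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{KLS}, a fixed dilation ensures (\ref{PI}), and it preserves (\ref{coef}). So Corollary \ref{rep} applies. It suffices to prove that the limit law $\nu$ of any finite vector $Y$ of flat sequences is log-concave. Indeed, orthonormalizing the variables $\overline Y$ in $L^2$ then gives the required isotropic log-concave sequence.

Let $K_0$ and $K_1$ be compact sets of positive $\nu$-measure, and let $s\in(0,1)$ and $\eps>0$. Let $p_i$ be the probability that $Y$ belongs to the open $\eps$-neighborhood of $K_i$, and let $\rho_i$ be $\mu$ conditioned on this event. Then $\Lim p_i\ge\nu(K_i)>0$. For the optimal coupling of $\rho_0$ and $\rho_1$, Taylor's formula gives
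$$
|Y(x_s)-(1-s)Y(x_0)-sY(x_1)|\le|x_1-x_0|^2\sum_i\int_0^1\|\nabla^2Y_i(x_t)\|\,dt .
$$
The first factor on the right is bounded in probability, by (\ref{pey}). The second has expectation $o(1)$, by (\ref{mc}). Hence, with probability $1-o(1)$, the point $Y(x_s)$ lies in the closed $2\eps$-neighborhood $K$ of $(1-s)K_0+sK_1$. Using (\ref{mc}) again, we obtain
$$
\nu(K)\ge\Lim\mu(Y\in K)\ge\Lim p_0^{1-s}p_1^s\ge\nu(K_0)^{1-s}\nu(K_1)^s .
$$
Letting $\eps\to0$ shows that $\nu$ is log-concave.
\end{proof}

\begin{corollary}\label{auto}
Theorem \ref{main3} holds without assumption {\rm(\ref{coef})} in each of the following cases{\rm:}

{\rm(a)} $\mu_n=e^{-V_n}dx$, where $V_n$ is smooth and $\nabla^2V_n\le bI$ for a fixed $b${\rm;}

{\rm(b)} $\mu_n$ is invariant under changes of sign of the coordinates, and $F_n$ has degree at most one in each coordinate.
\end{corollary}
\begin{proof}
We check the hypothesis of Lemma \ref{tight}. In case (a) it follows from Lemma \ref{markov}. In case (b) the monomials $x_S=\prod_{i\in S}x_i$ are orthogonal. For $|S|\le d$ we have $c_d\le\E x_S^2\le C_d$ with $c_d>0$. This follows from the inequalities of Jensen and H\"older, since $\E\log x_i^2$ is bounded below and $\E x_i^{2d}$ is bounded above, uniformly over isotropic log-concave laws. Therefore, for $f=\sum_S\alpha_Sx_S$, we have $\|\nabla^jf\|_2^2\le C\sum_S\alpha_S^2\le C'\|f\|_2^2$.
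\end{proof}

Condition (\ref{coef}) can fail for a tight sequence. On the isotropic Euclidean ball in $\R^N$, the polynomial $|x|^2-N$ has bounded variance, while its Hessian has Hilbert--Schmidt norm $2\sqrt N$. We do not know whether the conclusion of Theorem \ref{main3} holds for all log-concave measures without this condition.

\end{document}
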